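# The π⁰π⁰ Angular Distribution Determines the ππ Scattering Amplitudes and the σ Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniqueness theorem is proved for the phase shift analysis of $\pi^+\pi^-\to\pi^0\pi^0$. The angular distribution of this one reaction, known exactly on an arbitrarily short interval of energies below 483 MeV, determines the $\pi\pi$ amplitudes of all three isospins, and hence the $\sigma$ pole and its residue. The normalization may be an unknown function of energy, and an unknown incoherent background with finitely many partial waves may be present. The assumptions are axiomatic analyticity, crossing, unitarity and continuity on the elastic cut. For normalized data without background, an explicit recursion gives the $I=0$ S wave with no $I=2$ input. No new numerical value of the pole is obtained.

**Introduction:** The $\sigma$ meson, or $f_0(500)$, lies so far from the real axis that its extraction has always depended on what is assumed besides the data. Takamatsu [1] obtained $m_\sigma=588\pm12$ MeV and $\Gamma_\sigma=281\pm25$ MeV from $\pi^+\pi^-\to\pi^0\pi^0$, observed in $\pi^-p$ charge exchange. Three further inputs were used. The scale was set by equating the largest S wave intensity to the unitarity limit. The $I=2$ phase shift was taken from other experiments. The $I=0$ phase was fitted by Breit–Wigner terms and a hard core background.

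The Roy equations [2] have since replaced the third input. Caprini, Colangelo and Leutwyler [3] located the pole at $441^{+16}_{-8}-i\,272^{+9}_{-13}$ MeV, and dispersive fits to data agree [4]. A recent analysis of 18 experiments, with no fixed parametrization, gives $437^{+7}_{-6}-i\,286^{+6}_{-8}$ MeV [5]. These determinations need normalized amplitudes in all three isospin channels and a description of high energies. The up–down ambiguity of the S wave was likewise removed by combining different reactions [6].

It is therefore natural to ask which data are logically necessary. At one energy, an elastic cross section fixes the amplitude up to $f\to-f^*$ under the Newton–Martin condition [7], but not in general [8,9]. That approach uses the absolute normalization and a closed unitarity equation for the measured amplitude. The reaction $\pi^+\pi^-\to\pi^0\pi^0$ has no such equation. The closest earlier results are the theorem of Bessis and Martin [10] and its successors [11]. They use analyticity in both variables, and start from normalized cross sections at all energies and angles.

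We show here that one reaction on one short energy interval suffices, even without its normalization. All three extra inputs of [1] are thus unnecessary in principle. The square-root structure of the threshold [12] and the virtual states near $s=0$ [13] are classical. To our knowledge, their use to prove uniqueness is new.

**π⁰π⁰ scattering amplitudes on the first and second sheets:** We work in the isospin limit with $m_\pi=1$ and $s+t+u=4$. The amplitude of $\pi^+\pi^-\to\pi^0\pi^0$ is $A(s,t)\equiv A(s,t,u)=A(s,u,t)$. The isospin amplitudes are

$$T^0=3A(s,t,u)+T^2,\qquad T^{2}=A(t,u,s)+A(u,s,t),\qquad T^{1}=A(t,u,s)-A(u,s,t).$$

Hence

$$A(s,t)=\tfrac13\,(T^0-T^2)(s,t)=\tfrac12\,(T^1+T^2)(t,s).\tag{1}$$

Let $\rho=\sqrt{1-4/s}$ and $\kappa_s=\sqrt{4/s-1}$, with $\kappa_s>0$ for $0<s<4$ and $\kappa_s=-i\rho$ on the upper lip of the physical cut. Define $\kappa_t$ in the same way. The partial waves are given by

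$$T^I=\sum_l(2l+1)f_l^I(s)P_l(z),\qquad z=1+\frac{2t}{s-4},\qquad S_l^I=1-2\kappa_sf_l^I ,$$

and the scattering lengths by $f_l^I\simeq a_l^I\,(s/4-1)^l$.

An amplitude $A\not\equiv0$ is called *admissible* if it has the following properties.

* **(H1)** It is real analytic wherever one of $|s|,|t|,|u|$ is below 4 and none of $s,t,u$ lies in $[4,\infty)$.
* **(H2)** For $|t|<4$, each $T^I$ extends continuously in $(s,t)$ to both lips of $4\le s<12$.
* **(H3)** $\operatorname{Im}f_l^I\ge0$ for $s>4$, and $\operatorname{Im}f_l^I=\rho|f_l^I|^2$ for $4<s<12$.
* **(H4)** For $0\le s<4$, the fixed-$s$ dispersion relations hold with two subtractions.

Properties (H1) and (H4) follow from local field theory in the absence of bound states [14]. Property (H2) is a regularity assumption, which includes finite scattering lengths.

By (H4), the waves with even $l\ge2$ obey the Froissart–Gribov formula

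$$f_l^0\pm f_l^2=\frac{4}{\pi(4-s)}\int_4^\infty dt\;Q_l\!\left(\frac{2t}{4-s}-1\right)D_\pm(s,t),$$

where

$$D_+=\tfrac16\operatorname{Im}(4T^0+3T^1+11T^2)(t,s),\qquad D_-=\tfrac32\operatorname{Im}(T^1+T^2)(t,s).$$

The Legendre series gives $D_\pm(s,t)\ge D_\pm(0,t)\ge0$. If $D_\pm(0,t)$ vanished on an interval of the elastic region, all $I=1,2$ waves would vanish there, and (1) would give $A\equiv0$. Therefore

$$f_l^0(s)>|f_l^2(s)|\quad(0\le s<4,\ l=2,4,\dots),\qquad a_2^0>|a_2^2| .\tag{2}$$

The last inequality follows as $s\to4$ from $Q_2(x)\ge 2/(15x^3)$.

Put $m_l^I=(f_l^I)^2/S_l^I$, which equals $|f_l^I|^2$ on the elastic cut, and define

$$b(s,t)=\frac13\sum_l(2l+1)\,(m_l^0-m_l^2)(s)\,P_l\!\left(1+\frac{2t}{s-4}\right),$$

$$c(s,t)=\frac12\sum_l(2l+1)\,(m_l^1+m_l^2)(t)\,P_l\!\left(1+\frac{2s}{t-4}\right).$$

Waves forbidden by Bose symmetry are set to zero. The argument leading to (2) also shows that $c\not\equiv0$.

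*Lemma 1.*

(a) The function $b$ is meromorphic in a complex neighbourhood of $\{0<s\le4,\ 0\le t\le4\}$. Its poles lie on lines $s=\text{const}$, and locally only finitely many terms of the series are singular.

(b) For each $R$ there is $\eta>0$ such that $b$ is holomorphic for $|s-4|<\eta$, $|t|<R$. The coefficient of $(s-4)^i$ in $b$ is a polynomial in $t$ of degree at most $i$.

(c) The functions $b$ and $E=A+\kappa_sb$ are holomorphic near $s=4$, $|t|<4$, and near all physical points with $4<s<12$. At the physical points they are real, and $A=E+i\rho b$.

The same statements hold for $c$ and $A+\kappa_tc$, with $s$ and $t$ interchanged.

*Proof.* We use two standard bounds. A function bounded and holomorphic in the ellipse with foci $\pm1$ and sum of semi-axes $w$ has partial waves $O(w^{-l})$. Inside that ellipse, $|P_l|\le w^l$.

Take $0<s_0<4$. The cuts of $T^I$ in $z$ begin at $\pm z_0$, where $z_0=(4+s_0)/(4-s_0)$. Put $w_0=z_0+\sqrt{z_0^2-1}>1$. For any small $\epsilon>0$ and $s$ close enough to $s_0$, we have $|f_l^I|\le C(w_0-\epsilon)^{-l}$. Thus $S_l^I\to1$ uniformly as $l\to\infty$. The interval $0\le t\le4$ corresponds to $-z_0\le z\le1$. Near it, the terms of $b$ with large $l$ are bounded by
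$$C(2l+1)(w_0+\epsilon)^l(w_0-\epsilon)^{-2l},$$
which is summable.

Next let $x=s-4$ be small. By (H2), $T^I$ is bounded for $|t|\le2$. This disc contains the ellipse with $w=2/|x|$, so $|f_l^I|\le C|x/2|^l$. In particular, all $S_l^I$ are close to 1. Each $m_l^I$ has the same value on the two lips of the cut. It is therefore holomorphic in a full disc around $x=0$, and it is $O(x^{2l})$.

For $|t|<R$, the $l$th term of $b$ is bounded by $C(2l+1)(R|x|+|x|^2)^l$. The term contains only monomials $x^it^k$ with

$$k\le l,\qquad i\ge 2l-k\ge k.\tag{3}$$

This proves (a) and (b).

For $4<s<12$, every physical point has $|t|<4$ or $|u|<4$. So $T^I$ is bounded and holomorphic in an ellipse around $[-1,1]$, locally uniformly in $s$ up to the cut. No $S_l^I$ vanishes nearby: for large $l$ it is close to 1, and the remaining ones have modulus 1 on the cut. The same argument then makes $b$ holomorphic.

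Finally, (H3) says that the discontinuity of $A$ is $2i\rho b$ at physical angles. By analyticity in $t$ this also holds in the regions named in (c). Hence $E$ is continuous across the cut, and so holomorphic. ∎

By Lemma 1, $A$ is holomorphic in the variable $\kappa_s$ near $\kappa_s=0$ when $|t|<4$. The substitution $\kappa_s\to-\kappa_s$ turns it into the second-sheet amplitude $B=A+2\kappa_sb$. The squared modulus $|A|^2$ is the restriction to the physical region of

$$W=AB=E^2+\rho^2b^2 .\tag{4}$$

Its Legendre moments $W_L(s)=\frac12\int_{-1}^1WP_L\,dz$ are meromorphic in a neighbourhood of $0<s<12$.

Similarly, $A$ is holomorphic in $\kappa_t$ near $\kappa_t=0$ when $|s|<4$. We denote $\kappa_t\to-\kappa_t$ by a hat. Since $b$ has no branch point at $t=4$, for $0<s<4$ we have

$$\hat A=A+2\kappa_tc,\qquad \hat B=B+2\kappa_tc,\qquad \hat W-W=2\kappa_t\,c\,(B+\hat A).\tag{5}$$

*Lemma 2.* The function $B$ has poles on lines $s=s_j\in(0,2)$ with $s_j\to0$. The leading Laurent coefficient at $s_j$ is a nonzero polynomial $R_j(t)$. The number of its zeros in $[1,4]$ tends to infinity with $j$.

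*Proof.* The partial waves of $B$ are

$$B_l=\frac13\left(\frac{f_l^0}{S_l^0}-\frac{f_l^2}{S_l^2}\right)=\frac{f_l^0-f_l^2}{3S_l^0S_l^2}.$$

Let $l\ge2$ be even. By (2), $S_l^0\to-\infty$ as $s\downarrow0$, while $S_l^0(4)=1$. So $S_l^0$ has a zero in $(0,4)$, the virtual state of [13]. The numerator of $B_l$ is positive there, so $B_l$ has a pole. The bounds in Lemma 1 give $S_l^0\to1$ uniformly on every interval $[\epsilon,4]$. These poles therefore tend to 0, and we take a sequence $s_j$ of them.

We claim that a fixed wave has no pole close to $s=0$. For even $l$,

$$f_l^I(s)=\frac{2}{4-s}\int_{(4-s)/2}^{4-s}P_l(z)\,T^I(s,t)\,dt .$$

For $|s|\le\frac12$ and $1\le t\le4$, the integrand is bounded and holomorphic in $s$. Thus $f_l^I(s)=f_l^I(0)+O(s)$ as $s\downarrow0$. Then $S_l^I$ tends to $\pm\infty$ if $f_l^I(0)\ne0$, and to 1 otherwise. This proves the claim.

It follows that $R_j$ is a finite real combination of $P_l(z)$ with even $l\ge l_j$, where $l_j\to\infty$. It is orthogonal to all polynomials of degree below $l_j$, so it changes sign at least $l_j$ times in $-1<z<1$. Since it is even, half of these changes occur in $-1<z<0$. That range lies inside $1\le t\le4$. ∎

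The function $\hat A$ has no poles on lines $s=\text{const}$, whereas $B$ does. Hence

$$c\,(B+\hat A)\not\equiv0 .\tag{6}$$

**π⁰π⁰ phase shift analysis without other input:** Let $A$ and $A'$ be two admissible amplitudes. Primes mark the quantities belonging to $A'$.

*Theorem 1.* Let $J\subset(4,12)$ be a nonempty open interval and $n\ge0$ an integer. Suppose that

$$|A'|^2=\Lambda(s)\,|A|^2+N(s,z)\qquad(s\in J,\ -1\le z\le1),\tag{7}$$

where $N$ is a polynomial in $z$ of degree at most $n$. Nothing is assumed about the dependence of $\Lambda$ and $N$ on $s$. Then $A'=A$.

The factor $\Lambda$ covers the flux, a mass-dependent efficiency, and any off-shell factor that is independent of angle. The term $N$ covers an incoherent background with spins up to $n/2$. The idea of the proof is that a second solution would express $B$ through finitely many functions regular at $s=0$. The following lemma shows that this conflicts with Lemma 2.

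*Lemma 3.* Let $K$ be a compact real interval, and let $\Phi_1,\dots,\Phi_m$ be holomorphic functions of $(s,v)$ near $\{0\}\times K$. Let $V_s$ be the span of the $\Phi_i(s,\cdot)$. There are $\epsilon>0$ and $Z<\infty$ such that, for $0<|s|<\epsilon$:

(i) a nonzero element of $V_s$ has at most $Z$ zeros in $K$;

(ii) a pointwise limit on $K$ of elements of $V_{\tilde s}$, as $\tilde s\to s$, belongs to $V_s$.

*Proof.* Choose a maximal subfamily $\Phi_1,\dots,\Phi_d$ such that $\det\Phi_i(s,v_k)\not\equiv0$ for some points $v_1,\dots,v_d\in K$. By Cramer's rule it spans $V_s$ for small $s\ne0$.

Suppose that $\sum_i\lambda_i\Phi_i(0,\cdot)=0$ with, say, $\lambda_1\neq0$. Replace $\Phi_1$ by the holomorphic function $s^{-1}\sum_i\lambda_i\Phi_i$. This preserves $V_s$ for $s\ne0$, and lowers by one the order of the determinant at $s=0$. After finitely many steps the $\Phi_i(0,\cdot)$ are independent.

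We can now choose points $v_k$ for which the determinant is nonzero for all small $s$. The coefficients of an element of $V_s$ then depend continuously on $s$ and on its values at the $v_k$. This gives (ii).

If (i) failed, there would be $s_\nu\to0$ and unit coefficient vectors giving at least $\nu$ zeros in $K$. A subsequence of these functions would converge, uniformly near $K$, to a nonzero combination of the $\Phi_i(0,\cdot)$. This contradicts Hurwitz's theorem. ∎

*Proof of Theorem 1.*

*Step 1: continuation of the data.* Some moment $W_M$ with $M>n$ is not identically zero. Otherwise $W$ would be a polynomial in $t$, so that $\hat W=W$, contrary to (5) and (6).

By (7), $W'_LW_M=W'_MW_L$ on $J$ for all $L>n$. These identities continue to $0<s<12$. Redefine $\Lambda=W'_M/W_M$ and $N=W'-\Lambda W$. Then

$$A'B'=\Lambda AB+N,\tag{8}$$

where $N$ is a polynomial in $t$ of degree at most $n$. Its coefficients and $\Lambda$ are meromorphic in $s$.

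For $0<s<4$, continue (8) around $t=4$ and subtract. By (5),

$$c'\,(B'+\hat A')=\Lambda\,c\,(B+\hat A).\tag{9}$$

Applying (6) to $A'$ shows that $\Lambda\not\equiv0$.

*Step 2: elimination of $B'$.* Multiply (9) by $A'$ and insert (8). With $\Psi=Ac'-A'c$, we get

$$\Psi B=cA'\hat A-\frac1\Lambda\,c'A'\hat A'-\frac N\Lambda\,c' .\tag{10}$$

Use the variable $v=\kappa_t$, so that $t=4/(1+v^2)$. The interval $1\le t\le4$ becomes $K=[0,\sqrt3]$. By Lemma 1, the function $\Psi$ and the $n+3$ functions

$$cA'\hat A,\qquad c'A'\hat A',\qquad t^kc'\quad(0\le k\le n)$$

are meromorphic near $\{s=0\}\times K$. Their poles lie on finitely many lines $t=\text{const}$. Multiply them all by a nonzero polynomial $q(t)$ that removes these poles, and apply Lemma 3 to the $n+3$ products. Equation (10) says that $q\Psi B\in V_s$ for small $s>0$, apart from isolated values.

Suppose that $\Psi\not\equiv0$. Then $\Psi(s_j,\cdot)\not\equiv0$ for large $j$. Multiply $q\Psi B$ by the power of $s-s_j$ that isolates $R_j$, and let $s\to s_j$. By Lemma 3(ii), $q\,\Psi(s_j,\cdot)R_j$ is a nonzero element of $V_{s_j}$. By Lemma 2, the number of its zeros in $K$ is unbounded as $j\to\infty$. This contradicts Lemma 3(i). Hence

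$$A'c=Ac'.\tag{11}$$

*Step 3: the ratio depends only on $s$.* Fix $t$ slightly below 4 and continue (11) around $s=4$, where $c$ and $c'$ are holomorphic. This gives $B'c=Bc'$. Together with (8) and (11), it implies

$$(c'^2-\Lambda c^2)\,W=Nc^2 .$$

Now fix $s<4$ and continue around $t=4$. Only $W$ changes, and $\hat W-W\not\equiv0$. Therefore $c'^2=\Lambda c^2$, and (11) gives $A'^2=\Lambda(s)A^2$.

Thus $A'=r(s)A$. By (2), neither $A(0,t)$ nor $A'(0,t)$ vanishes identically. So $r$ is holomorphic near $s=0$ and real on the real axis, with $r(0)\neq0$.

*Step 4: the crossed optical theorem.* In the $t$ channel, $A$ describes elastic $\pi^+\pi^0$ scattering. By (1) and (H3),

$$\operatorname{Im}A(0,t)=\frac{2\rho(t)}{t-4}\int_{4-t}^0|A(s,t)|^2\,ds .$$

The same relation holds for $A'=rA$. Hence, for all $t$ slightly above 4,

$$\int_{4-t}^0\left[r(s)^2-r(0)\right]|A(s,t)|^2\,ds=0 .$$

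The bracket is real analytic. It either vanishes identically or has a strict, fixed sign on some interval $(-\epsilon,0)$. The second case would force $A\equiv0$. So $r^2\equiv r(0)$. Setting $s=0$ gives $r(0)=1$, and then $r\equiv1$. ∎

All the $T^I$ now agree, and so do their analytic continuations. The $\sigma$ pole is a zero of $S_0^0$ in the larger axiomatic domain described in [3]. Its existence, position and residue are therefore fixed by the data in (7). The $\pi^0\pi^0$ mass spectrum plays no part, since $\Lambda(s)$ can create or remove any peak in it.

When $W$ itself is known, the inversion can be made explicit. This uses the absence of a double discontinuity near $s=t=4$, which is familiar from the Mandelstam representation and also follows from Lemma 1.

*Lemma 4.* Near $s=t=4$, we have $A=g-\kappa_sb-\kappa_tc$ with $g$ holomorphic.

*Proof.* Put $\xi=\ln(s/4)$ and $\zeta=\ln(t/4)$. By Lemma 1, $g=A+\kappa_sb+\kappa_tc$ is holomorphic near the origin wherever $\operatorname{Re}\xi<0$ or $\operatorname{Re}\zeta<0$. Consider the discs

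$$\xi=\lambda+\lambda^2-\epsilon,\qquad \zeta=-\lambda+\lambda^2-\epsilon,$$

with $|\lambda|$ at most a small fixed radius and $\epsilon\ge0$. The smaller of the two real parts is $\operatorname{Re}(\lambda^2)-|\operatorname{Re}\lambda|-\epsilon$. It is negative except at $\lambda=\epsilon=0$. Hartogs' continuity theorem extends $g$ to that point. ∎

With $x=s-4$, expand

$$W=\sum_{k\ge0}x^kw_k(t),\qquad E=\sum_{k\ge0}x^kE_k(t),\qquad \rho^2b^2=\sum_{k\ge1}x^kp_k(t).$$

The $w_k$ follow from the data by analytic continuation. By Lemma 4, the $w_k$ and $E_k$ are holomorphic in $\kappa_t$ near $t=4$.

*Theorem 2.* Let $A$ be admissible, with $a_0^2\ne0$ and $a_0^0\ne a_0^2$, as holds for physical pions. Then $E_0=\pm\sqrt{w_0}$, with the sign that makes $(\hat E_0-E_0)/\kappa_t$ positive at $t=4$. For $k\ge1$, put

$$G_k=w_k-\sum_{0<i<k}E_iE_{k-i}.$$

Then

$$p_k=\left[\frac{G_k\hat E_0-\hat G_kE_0}{\hat E_0-E_0}\right]_{k-1},\qquad E_k=\frac{G_k-p_k}{2E_0},\tag{12}$$

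where $[\ \cdot\ ]_{k-1}$ is the Taylor polynomial of degree $k-1$ at $t=4$. The $p_k$ determine $b^2$, and $b$ is the root whose coefficient of $x^2t^2$ is positive. If $A_0$ and $B_0$ are the S wave projections of $E-\kappa_sb$ and $E+\kappa_sb$, then

$$S_0^0=e^{2i\delta_0^0}=-3\kappa_sA_0+\sqrt{9\kappa_s^2A_0^2+A_0/B_0},\tag{13}$$

with the square root equal to 1 at threshold.

*Proof.* Write $c=\sum_kx^kc_k(t)$. By (3), with $s$ and $t$ interchanged,

$$c_k=O\big((t-4)^k\big),\qquad c_0(4)=\tfrac12(a_0^2)^2>0 .$$

Lemma 4 gives $\hat E_k-E_k=2\kappa_tc_k$, which fixes the sign of $E_0$.

At order $x^k$, equation (4) reads $G_k=2E_0E_k+p_k$. By Lemma 1(b) and $\rho^2=x/s$, the function $p_k$ is a polynomial of degree at most $k-1$. Combining this equation with its hatted form gives

$$\frac{G_k\hat E_0-\hat G_kE_0}{\hat E_0-E_0}=p_k-2E_0\hat E_0\,\frac{c_k}{c_0}=p_k+O\big((t-4)^k\big).$$

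This proves (12).

By (3), only $l=2$ contributes to the term $x^2t^2$ of $b$. Its coefficient is $\frac{5}{128}\left[(a_2^0)^2-(a_2^2)^2\right]$, which is positive by (2).

Finally, $S_0^0-S_0^2=-6\kappa_sA_0$ and $S_0^0S_0^2=A_0/B_0$, where $A_0$ and $B_0$ both equal $(a_0^0-a_0^2)/3\ne0$ at threshold. Solving for $S_0^0$ gives (13). ∎

For comparison, suppose that crossing is ignored and only S and D waves are kept, as in [1]. Adding one function $\chi(s)$ to $\delta_0^0,\delta_0^2,\delta_2^0$ and $\delta_2^2$ then multiplies $A$ by $e^{2i\chi}$ and leaves the cross section unchanged. In that setting even perfect data leave $\delta_0^0$ free, so an outside phase has to be supplied. Theorem 1 shows that no ambiguity, continuous or discrete, survives among admissible amplitudes.

Both theorems concern exact data in the isospin limit. They rely on analytic continuation and on arbitrarily high Legendre moments, and no stability under experimental errors is proved. They reduce the information known to determine the $\sigma$ pole, but they do not reduce the numerical errors of [3–5].

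**References**

[1] K. Takamatsu, *π⁰π⁰ Scattering Amplitudes in the π⁻p Charge Exchange Process and π⁰π⁰ Phase Shift Analysis*, workshop "e⁺e⁻ Collisions from φ to J/ψ", Novosibirsk (1999).

[2] S. M. Roy, Phys. Lett. B 36 (1971) 353.

[3] I. Caprini, G. Colangelo and H. Leutwyler, Phys. Rev. Lett. 96 (2006) 132001.

[4] R. García-Martín, R. Kamiński, J. R. Peláez and J. Ruiz de Elvira, Phys. Rev. Lett. 107 (2011) 072001; B. Moussallam, Eur. Phys. J. C 71 (2011) 1814.

[5] W. A. Smith et al., arXiv:2608.23738.

[6] R. Kamiński, L. Leśniak and K. Rybicki, hep-ph/0109268; R. Kamiński, L. Leśniak and B. Loiseau, Phys. Lett. B 551 (2003) 241.

[7] R. G. Newton, J. Math. Phys. 9 (1968) 2050; A. Martin, Nuovo Cim. A 59 (1969) 131.

[8] J. H. Crichton, Nuovo Cim. A 45 (1966) 256.

[9] A. Martin and J.-M. Richard, arXiv:2004.11156; A. Dersy, M. D. Schwartz and A. Zhiboedov, arXiv:2308.09451.

[10] D. Bessis and A. Martin, Nuovo Cim. A 52 (1967) 719.

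[11] R. F. Alvarez-Estrada, Ann. Phys. 68 (1971) 196; H. Burkhardt and A. Martin, Nuovo Cim. A 29 (1975) 141.

[12] W. Zimmermann, Nuovo Cim. 21 (1961) 249.

[13] R. Blankenbecler, M. L. Goldberger, S. W. MacDowell and S. B. Treiman, Phys. Rev. 123 (1961) 692; see also Z. Y. Zhou et al., hep-ph/0406271, and Q.-Z. Li and H.-Q. Zheng, arXiv:2108.03734.

[14] A. Martin, Nuovo Cim. A 42 (1966) 930; Y. S. Jin and A. Martin, Phys. Rev. 135 (1964) B1375.
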